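\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\numberwithin{equation}{section}

\begin{document}

\title[Arithmetic Springer theorem over Dedekind domains]{Arithmetic Springer theorem over arbitrary Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that representations and isometries of isotropic quadratic lattices of rank at least three descend along extensions of odd degree over every Dedekind domain. Nothing is assumed about $2$, the characteristic or the residue fields, and congruence conditions may be imposed. The same holds for indefinite lattices of rank at least three over global fields, and for all non-degenerate lattices over semilocal Dedekind domains. The proof rests on a descent theorem and a norm principle for relative integral spinor norms, both valid over every complete discretely valued field.
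\end{abstract}
\maketitle

\section{Introduction}

Springer \cite{Sp} showed that a quadratic form cannot acquire a non-trivial zero in an extension of odd degree. His result is valid in every characteristic and for degenerate forms \cite[\S 18]{EKM}, and we need it in this generality.

\begin{Thm}[Springer Theorem]
Let $E/F$ be a field extension of odd degree and $q$ a quadratic form over $F$. If $q$ is isotropic over $E$, then it is isotropic over $F$.
\end{Thm}

The integral counterpart was first studied for spinor genera by Earnest and Hsia \cite{EH1,EH2}. Xu \cite{Xu} conjectured that, over the ring of integers of a number field, representations by indefinite lattices of rank at least $3$ descend along extensions of odd degree. He proved this when $2$ is unramified. The conjecture was settled by Z.~He \cite{He} by means of Beli's theory of bases of norm generators \cite{Be1,Be2,Be3}; see also the introduction of \cite{Be2}. Hu, Liu and Xu \cite[Theorem 1.2]{HLX} then treated isotropic lattices of rank at least $3$ over any Dedekind domain in which $2$ is invertible. They expected the assumption on $2$ to be unnecessary \cite[Remark 1.3(2)]{HLX}. For nonsingular forms over semilocal rings, see Gille and Neher \cite{GN}.

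The proofs in \cite{Xu,He,HLX} depend on two local statements:
\begin{itemize}
\item[(L1)] descent of representations along extensions of odd degree;
\item[(L2)] a norm principle for relative integral spinor norms, in any degree.
\end{itemize}
In those papers both are deduced from an explicit local theory, which requires either that $2$ is a unit or that the field is a finite extension of $\mathbb{Q}_2$. This leaves out dyadic fields with infinite residue field and all fields of characteristic $2$. We prove (L1) and (L2) over every complete discretely valued field (Theorems \ref{thm:local} and \ref{thm:norm}), without classifying lattices or computing spinor norm groups. This gives the following result.

\begin{thm}[Arithmetic Springer Theorem]\label{thm:main}
Let $R$ be a Dedekind domain with fraction field $F$, let $E/F$ be an extension of odd degree, and let $S$ be the integral closure of $R$ in $E$. Let $M$ and $N$ be $R$-lattices on non-degenerate quadratic spaces $V$ and $U$. Suppose that one of the following conditions holds:
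\begin{enumerate}[label=\rm(\alph*)]
\item $\dim V\ge 3$ and $V$ is isotropic;
\item $\dim V\ge 3$, $F$ is a global field, and $V$ is isotropic at some place of $F$ that does not come from a prime of $R$;
\item $R$ is semilocal.
\end{enumerate}
Then we have the following.
\begin{enumerate}[label=\rm(\roman*)]
\item If $M\otimes_R S$ is isometric to $N\otimes_R S$, then $M$ is isometric to $N$.
\item If $M\otimes_R S$ represents $N\otimes_R S$, then $M$ represents $N$.
\item Let $\varphi_0\colon U\to V$ be any linear map. If there is an embedding $\varphi\colon U_E\to V_E$ with $(\varphi-\varphi_0)(N)\subseteq M\otimes_R S$, then there is an embedding $\psi\colon U\to V$ with $(\psi-\varphi_0)(N)\subseteq M$.
\end{enumerate}
If the polar form of $V$ is non-degenerate, then $U$ may be degenerate in {\rm(ii)} and {\rm(iii)}.
\end{thm}

\begin{re}
(i) Case (a) confirms the expectation of Hu, Liu and Xu, and includes characteristic $2$. Case (b) contains \cite[Theorem 1.1]{He} and extends it to all global fields. For spinor genera, none of (a)--(c) is needed (Theorem \ref{thm:spn}).

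(ii) Applied to $\mathfrak{a}M$, assertion (iii) descends representations in a prescribed class modulo a non-zero ideal $\mathfrak{a}$. Such conditions are not treated in \cite{He,HLX}.

(iii) It is known that one cannot drop the rank condition or the isotropy condition in general; see \cite[\S5]{He}, \cite[\S5.3]{HLX} and \cite{DKKY}. We show in addition that the theorem fails if ``global field'' in (b) is replaced by ``function field of a curve'', if $R$ is allowed to be regular of dimension two, or if one asks for primitive representations (Examples \ref{ex:curve}--\ref{ex:prim}).
\end{re}

Assertion (iii) applies in particular to integral points on affine quadrics.

\begin{cor}
Let $R$, $F$ and $S$ be as in Theorem \ref{thm:main}, and let $\Phi\in F[x_1,\ldots,x_n]$ have degree two. Suppose that its quadratic part $q$ has non-degenerate polar form and that one of {\rm(a)--(c)} holds for $V=(F^n,q)$. If $\Phi$ has a zero in $S^n$, then it has a zero in $R^n$.
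\end{cor}
\begin{proof}
Write $\Phi(x)=q(x+v)-a$ with $v\in F^n$ and $a\in F$. If the given zero is $-v$, it lies in $S^n\cap F^n=R^n$. Otherwise apply (iii) with $M=R^n$, $N=\langle a\rangle$ and $\varphi_0(1)=v$.
\end{proof}

Section \ref{sec:Clifford} collects what we need about Clifford groups over fields. We prove (L1) in Section \ref{sec:local} by moving a given representation until one of its vectors is defined over the ground ring. In Section \ref{sec:norm} we find two kinds of generators for the relative spinor norm group and prove (L2) for each of them. Section \ref{sec:global} contains the proof of Theorem \ref{thm:main} and the examples.

\medskip
\noindent\textbf{General settings}

A quadratic space $(V,q)$ has finite dimension and may be degenerate. Its polar form is $B(x,y)=q(x+y)-q(x)-q(y)$. Put $\rad B=V^{\perp}$ and $\rad q=\{x\in\rad B\mid q(x)=0\}$. As in \cite{EKM}, $V$ is \emph{non-degenerate} if $\rad q=0$ and $\dim\rad B\le1$. In that case $\rad B=0$, unless the characteristic is $2$ and $\dim V$ is odd. A \emph{smooth zero} is a vector $x\notin\rad B$ with $q(x)=0$. An \emph{embedding} is an injective linear map that preserves the quadratic forms; it is \emph{regular} if its image meets $\rad B$ trivially.

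A lattice on $V$ is a finitely generated submodule that spans $V$. We say that $M$ \emph{represents} $N$ if some embedding maps $N$ into $M$. Subscripts denote extension of scalars. Fields are not counted as Dedekind domains.

\medskip
\noindent\textbf{Local settings}

In Sections \ref{sec:local} and \ref{sec:norm}, $F$ is complete for a non-trivial discrete absolute value, with valuation ring $R$, uniformizer $\pi$ and arbitrary residue field $k$. For a finite extension $E$, we write $S$ and $k_E$ for the valuation ring and the residue field. Then $S$ is free over $R$, and $[E:F]$ is the product of $[k_E:k]$ and the ramification index. A bar denotes reduction modulo the maximal ideal.

Norms on vector spaces are real-valued and ultrametric. A norm $\nu$ on a finite-dimensional $F$-space $P$ has an \emph{orthogonal basis} $(x_i)$, meaning that $\nu(\sum a_ix_i)=\max|a_i|\nu(x_i)$; see \cite[\S2.4]{BGR}. The same formula extends $\nu$ to $P_E$, independently of the basis. The norm attached to a lattice is the one for which the bases of the lattice are orthogonal and consist of vectors of norm $1$. For a quadratic form $q$ on $P$, let $\|q\|$ be the least $c$ such that
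\[
|q(x)|\le c\,\nu(x)^2\quad\text{and}\quad|B(x,y)|\le c\,\nu(x)\nu(y)\qquad(x,y\in P).
\]
It suffices to test these inequalities on an orthogonal basis, so they persist on $P_E$. We give $E^{\vee}=\Hom_F(E,F)$ the operator norm. Each $\lambda\in E^\vee$ induces a map $\lambda\colon P_E\to P$, and $\nu(\lambda(x))\le\|\lambda\|\nu(x)$.

\medskip
\noindent\textbf{Global settings}

In Section \ref{sec:global}, $R$, $F$, $S$ and $E$ are as in Theorem \ref{thm:main}. Non-zero primes of $R$ and $S$ are denoted by $\fp$ and $\fP$; as subscripts, they indicate completions.

\section{Clifford groups and spinor norms}\label{sec:Clifford}

The results of this section are essentially classical. We include proofs so as to cover all characteristics at once.

\begin{lem}\label{lem:zeros}
Let $(V,q)$ be a quadratic space over a field $F$, and let $[E:F]$ be odd.
\begin{enumerate}[label=\rm(\roman*)]
\item If $q$ has no smooth zero, then every zero of $q_E$ lies in $(\rad q)_E$.
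\item If $q$ has a smooth zero, then the smooth zeros span $V$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), the space $V/\rad q$ is anisotropic and Springer Theorem applies. In (ii), let $v$ be a smooth zero. The vectors $y$ with $B(v,y)=1$ span $V$, and for each of them $y-q(y)v$ is a smooth zero.
\end{proof}

We regard $V$ as a subspace of its Clifford algebra, so that $x^2=q(x)$ and $xy+yx=B(x,y)$. A homogeneous unit $s$ that normalizes $V$ acts on $V$ by the isometry $s(z)=(-1)^{\deg s}szs^{-1}$. If $q(u)\neq0$, then
\begin{equation}\label{eq:refl}
u(z)=z-q(u)^{-1}B(u,z)u.
\end{equation}
Next let $s=t+uw$ with $t\in F$ and $u,w\in V$. Its product with $t+wu$ is the scalar $n=t^2+tB(u,w)+q(u)q(w)$, and $sz-zs=B(w,z)u-B(u,z)w$. Hence, if $n\ne0$,
\begin{equation}\label{eq:rot}
s(z)=z+\frac{B(w,z)}{n}\big((t+B(u,w))u-q(u)w\big)-\frac{B(u,z)}{n}\big(tw+q(w)u\big).
\end{equation}

\begin{lem}\label{lem:move}
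Let $x,v,w\in V$ with $q(x)=q(v)$. Put $u=x-v$ and $t=-B(w,x)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $q(u)\ne0$, then $u(x)=v$.
\item For $s=t+uw$ we have $n=B(w,x)B(w,v)+q(u)q(w)$. If $n\ne0$, then $s(x)=v$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $B(u,x)=q(u)$, which gives (i). The formula for $n$ is immediate, and $sx-vs=tu+u^2w+B(w,x)u-B(u,x)w=0$.
\end{proof}

Put
\[
\delta(u,w)=1+B(u,w)+q(u)q(w)\quad\text{and}\quad u^w=\delta(u,w)^{-1}(u+q(u)w),
\]
the latter when $\delta(u,w)\ne0$. Note that $\delta$ is symmetric and $\delta(bu,w)=\delta(u,bw)$ for $b\in F$. Since $(1+uw)u^w=u$, we have $1+u(w+w')=(1+uw)(1+u^ww')$. Multiplying each side by its reverse gives
\begin{equation}\label{eq:add}
\delta(u,w+w')=\delta(u,w)\,\delta(u^w,w').
\end{equation}
This is an addition formula for quasi-inverses in a Jordan pair (cf.\ \cite{Lo}).

In the rest of this section, $F$ is infinite and $V$ is non-degenerate of dimension at least $2$. Let $\Gamma(V)$ be the group generated by the anisotropic vectors. It contains $F^\times$. It also contains $1+uw$ whenever $\delta(u,w)\ne0$. Indeed, $1+uw=(u+w/q(w))w$ if $q(w)\neq0$; in general, write $w$ as a generic sum of two anisotropic vectors and use the factorization above. Define a homomorphism
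\[
\theta\colon\Gamma(V)\to G(F):=F^\times/F^{\times2}\times\mathbb{Z}/2\mathbb{Z},\qquad\theta(s)=(ss^*,\deg s),
\]
where $s^*$ is the reverse of $s$. Thus $\theta$ records the spinor norm and the parity: $\theta(u)=(q(u),1)$ and $\theta(1+uw)=(\delta(u,w),0)$. The graded centre of the Clifford algebra is $F\oplus\rad B$, so an element of $\Gamma(V)$ that acts trivially is a scalar or a vector in $\rad B$.

We write $G(F)$ multiplicatively. For $E/F$ finite, define $\Nm_{E/F}\colon G(E)\to G(F)$ by $(c,i)\mapsto(\Nm_{E/F}(c),[E:F]i)$. We shall use \emph{Knebusch's norm principle} (\cite{Kb}, \cite[\S18]{EKM}): for any quadratic form $q$ over any field and any extension of finite degree $d$, the norm of a non-zero value of $q$ over the extension is, up to a square, a product of $m$ non-zero values of $q$ with $m\equiv d\pmod 2$. In particular,
\begin{equation}\label{eq:Knebusch}
\Nm_{E/F}\,\theta(\Gamma(V_E))\subseteq\theta(\Gamma(V)).
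\end{equation}

\begin{lem}\label{lem:Witt}
Let $U$ be any quadratic space over $F$.
\begin{enumerate}[label=\rm(\roman*)]
\item Any two regular embeddings $U\to V$ lie in the same $\Gamma(V)$-orbit.
\item If $[E:F]$ is odd, then every regular embedding $\varphi\colon U_E\to V_E$ lies in the $\Gamma(V_E)$-orbit of an embedding defined over $F$.
\item Suppose that $U$ has a regular embedding into $V$, and let $\varphi\colon U\to V$ be a linear map that preserves the forms. Then there is a linear map $\eta$ such that $\varphi+\varepsilon\eta$ is a regular embedding for all $\varepsilon\in F^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\varphi$ and $\psi$ agree on a subspace $U_1$, and let $z\notin U_1$. Put $x=\varphi(z)$, $v=\psi(z)$ and $P=\varphi(U_1)^\perp$. Then $x-v\in P$, and neither $x$ nor $v$ lies in $P^\perp=\varphi(U_1)+\rad B$. So $B(w,x)B(w,v)\ne0$ for some $w\in P$. Lemma \ref{lem:move} gives an element of $\Gamma(V)$ that sends $x$ to $v$ and fixes $\varphi(U_1)$ pointwise. Now use induction.

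(ii) Suppose that $\varphi$ is defined over $F$ on $U_1$, and let $z$ and $P$ be as in (i). Consider the form $q(x)-a^2q(z)$ on the $F$-space
\[
\{(x,a)\in V\oplus F\mid B(x,\varphi(y))=aB(z,y)\text{ for all }y\in U_1\}.
\]
A zero $(x,1)$ is smooth if and only if $B(x,P)\neq0$. Hence $(\varphi(z),1)$ is a smooth zero over $E$. By Lemma \ref{lem:zeros}, there is a smooth zero $(v,1)$ over $F$. Then $z\mapsto v$ extends $\varphi|_{U_1}$ to a regular embedding of $U_1+Fz$. Apply (i) over $E$ and use induction.

(iii) Write $U=U_0\oplus U_1$ with $U_0=\varphi^{-1}(\rad B)$. By (i), some regular embedding $\psi$ agrees with $\varphi$ on $U_1$. Put $\eta=\psi-\varphi$, so that $q(\eta z)+B(\varphi z,\eta z)=0$ for all $z$. For $z=z_0+z_1$ we have $q(\eta z)=q(\eta z_0)=-B(\varphi z_0,\eta z_0)=0$. Hence $\varphi+\varepsilon\eta$ preserves the forms. Modulo $\rad B$, it sends $z$ to $\psi(\varepsilon z_0+z_1)$, so it is a regular embedding.
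\end{proof}

The next lemma goes back to Eichler \cite{Ei}.

\begin{lem}\label{lem:Eichler}
Let $V=H\perp V_0$, where $V_0\neq0$, $H=Fe+Ff$, $q(e)=q(f)=0$ and $B(e,f)=1$. Then $\ker\theta$ is generated by $F^\times$ and the elements $1+ey$ and $1+fy$ with $y\in V_0$.
\end{lem}
\begin{proof}
These elements generate a subgroup $\Omega$ of $\ker\theta$ that is normalized by $\Gamma(H)$. By \eqref{eq:rot}, every vector outside $V_0$ is $\Omega$-conjugate to a vector in $H$. For anisotropic $y\in V_0$, we have
\[
\omega_y:=\big(e+q(y)^{-1}f\big)y=(1+ey)\big(1+q(y)^{-1}fy\big)(1+ey)\in\Omega.
\]
Hence $\Gamma(V)=\Gamma(H)\Omega$. An even element of $\Gamma(H)$ has the form $a\,ef+b\,fe$ and has spinor norm $ab$. If $ab$ is a square, the element is a scalar multiple of $c\,ef+c^{-1}fe=\omega_{cy}\omega_y^{-1}$ for some $c\in F^\times$.
\end{proof}

\section{Liftings over complete fields}\label{sec:local}

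We now work in the local settings. Hensel's lemma will be used in the following form.

\begin{lem}\label{lem:Hensel}
Let $x,y$ be vectors with $|q(x)q(y)|<|B(x,y)|^2$. Then there is $a\in F$ with $|a|=|q(x)/B(x,y)|$ such that
\[
e=x+ay\quad\text{and}\quad f=y-q(y)B(e,y)^{-1}e
\]
satisfy $q(e)=q(f)=0$ and $|B(e,f)|=|B(e,y)|=|B(x,y)|$.
\end{lem}
\begin{proof}
Take for $a$ the root of $q(x)+B(x,y)X+q(y)X^2$ of least absolute value.
\end{proof}

\begin{thm}\label{thm:local}
Let $W$ be a lattice on an arbitrary quadratic space and let $M$ be a direct summand of the $R$-module $W$. Suppose that $[E:F]$ is odd. If $M_S$ has a totally isotropic complement $Z$ in $W_S$, then $M$ has a totally isotropic complement in $W$.
\end{thm}
\begin{proof}
We use induction on the rank of $W/M$, the case of rank $0$ being trivial. The vectors $\lambda(z)$, with $z\in Z$ and $\lambda\in\Hom_R(S,R)$, generate the smallest submodule $W'$ of $W$ such that $Z\subseteq W'_S$. We have $W'+M=W$, since this holds over $S$. Replacing $(W,M)$ by $(W',M\cap W')$, we may assume that $W=W'$. If $q=0$, any complement will do. Otherwise we scale $q$ so that $q(W)\subseteq R$ and $\bar q\neq0$.

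\smallskip
\noindent\emph{Step 1. There are $t\in\{1,\pi\}$ and a decomposition $W=W_0\oplus W_1$ with $W_0\subseteq M$ such that:}
\begin{enumerate}[label=\rm(\arabic*)]
\item \emph{$q(W_1)$ and $B(W_1,W)$ lie in $tR$, and the reduction $\bar q_1$ of $t^{-1}q$ on $\overline{W}_1$ has a smooth zero;}
\item \emph{every $z=z_0+z_1\in Z$ satisfies $\bar z_0=0$ and $|q(z_0)|<|t|$.}
\end{enumerate}

If $\bar q$ has a smooth zero, take $W_0=0$ and $t=1$. Otherwise $\overline Z\subseteq(\rad\bar q)_{k_E}$ by Lemma \ref{lem:zeros}(i), so $\overline W=\overline M+\rad\bar q$. Hence we can choose $W=W_0\oplus W_1$ with $0\neq W_0\subseteq M$ and $\overline W_1=\rad\bar q$. Take $t=\pi$, so that the two inclusions in (1) hold. Let $\nu$ be the norm attached to $W$. As $\bar q$ is anisotropic on $(\overline W_0)_{k_E}$, we have $|q(z_0)|=\nu(z_0)^2$. The equation $q(z)=0$ gives $\nu(z_0)^2\le|\pi|$. Equality is impossible because the ramification index is odd. This proves (2).

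Suppose that $\bar q_1$ has no smooth zero. Write $W_1=W_2\oplus W_3$ with $\overline W_3=\rad\bar q_1$, and $z_1=z_2+z_3$. Then $|q(z_2)|=|\pi|\nu(z_2)^2$, while $B(z_2,z_3)$ and $q(z_3)$ lie in $\pi^2S$. Again by the oddness of the ramification index, $|q(z_0)|\neq|q(z_2)|$ unless both vanish. Therefore
\[
\nu(z_0)^2\le|q(z_0)+q(z_2)|\le\max\{|\pi|\nu(z_0),|\pi|^2\},
\]
and $\nu(z_0)\le|\pi|$. Thus $Z\subseteq(\pi W_0+W_1)_S$, contrary to $W=W'$. This proves (1).

From now on we use only (1) and (2). Put $M_1=M\cap W_1$, and let $\bar B_1$ be the polar form of $\bar q_1$. Then $\overline Z$ is a complement of $(\overline M_1)_{k_E}$ in $(\overline W_1)_{k_E}$, and $\bar q_1$ vanishes on it.

\smallskip
\noindent\emph{Step 2. We may assume that $\overline Z\not\subseteq(\rad\bar B_1)_{k_E}$.}

Suppose that this inclusion holds. Lemma \ref{lem:zeros}(i), applied to $\rad\bar B_1$, gives $\overline Z\subseteq(\rad\bar q_1)_{k_E}$. So $\overline W_1=\overline M_1+\rad\bar q_1$, and the restriction of $\bar q_1$ to $\overline M_1$ has a smooth zero. By Lemma \ref{lem:Hensel}, there are isotropic $e,f\in M_1$ with $B(e,f)=t$. By (1), $Re+Rf$ is an orthogonal summand of $W$. For $z\in Z$, write $z=a(z)e+b(z)f+z'$, where $a,b\in\Hom_S(Z,S)$ and $z'$ is orthogonal to $e$ and $f$. Choose $a',b'\in\Hom_S(Z,S)$ with $a'b'=ab$ and $a'$ surjective. (Rescale $a$ and $b$ if $a\neq0$, and take $b'=0$ otherwise.) The vectors $a'(z)e+b'(z)f+z'$ form another totally isotropic complement of $M_S$. It satisfies (2), and its reduction is not orthogonal to $\bar f$ for $\bar B_1$.

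\smallskip
\noindent\emph{Step 3. There are $v\in W_1$ and $w\in M_1$ such that $q(v)=0$, $v$ is primitive in $W/M$, and the vector $x\in Z$ congruent to $v$ modulo $M_S$ satisfies $|B(w,x)|=|B(w,v)|=|t|$.}

In this step, orthogonality refers to $\bar B_1$. Let $p\colon\overline W_1\to\overline Z$ be the projection along $(\overline M_1)_{k_E}$, and put
\[
K=\{y\in\overline W_1\mid p(y)\in(\rad\bar B_1)_{k_E}\}.
\]
This $k$-subspace contains $\overline M_1$, is orthogonal to $\overline M_1^\perp$, and is proper by Step 2. If $y\notin K$, then $p(y)$ is not orthogonal to $\overline M_1$, because it is orthogonal to $\overline Z$. In particular, $\overline M_1^\perp\neq\overline W_1$.

We claim that $\bar q_1$ has a zero $\bar v\notin K\cup\overline M_1^\perp$. By Lemma \ref{lem:zeros}(ii), there is a smooth zero $v'\notin K$, and we are done unless $v'\in\overline M_1^\perp$. In that case choose $y\notin\overline M_1^\perp$ with $\bar B_1(v',y)=1$; this is possible because the solutions of the last equation span $\overline W_1$. Then $\bar v=y-\bar q_1(y)v'$ is a zero outside $\overline M_1^\perp$. It is not orthogonal to $v'$, so $\bar v\notin K$.

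A vector space is not the union of two proper subspaces. Hence some $\bar w\in\overline M_1$ is orthogonal neither to $\bar v$ nor to $p(\bar v)$. Lift $\bar w$ to $w\in M_1$, and use Lemma \ref{lem:Hensel} to lift $\bar v$ to an isotropic $v\in W_1$. Since $\bar x=p(\bar v)$ and $\bar v\notin\overline M_1$, these vectors are as required.

\smallskip
\noindent\emph{Step 4. Induction.}

Put $u=x-v\in M_S$. Then $q(u)=-B(v,x)$, and $B(u,z)=-B(v,z)$ for $z\in Z$. By (1), all of $q(u)$, $q(w)$, $B(u,w)$, $B(u,Z)$ and $B(w,Z)$ lie in $tS$. If $|q(u)|=|t|$, let $s=u$. Otherwise let $s=-B(w,x)+uw$, for which $|n|=|t|^2$. By Lemma \ref{lem:move}, $s(x)=v$. By \eqref{eq:refl} and \eqref{eq:rot}, $s(z)-z\in Su+Sw\subseteq M_S$ for all $z\in Z$. So $s(Z)$ is a totally isotropic complement of $M_S$ that contains $v$.

The form $q$ descends to $W^*=(W\cap v^\perp)/Rv$. Let $M^*$ be the image of $M\cap v^\perp$. The map $W\cap v^\perp\to W/M$ is onto, as it is so over $S$. Hence $W^*/M^*\cong W/(M+Rv)$ is free of smaller rank, and $s(Z)/Sv$ is a totally isotropic complement of $M^*_S$. By induction, $M^*$ has a totally isotropic complement in $W^*$. Its preimage in $W$ is the desired complement of $M$.
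\end{proof}

\begin{cor}\label{cor:local}
Let $M$ and $N$ be lattices on arbitrary quadratic spaces $V$ and $U$, let $\varphi_0\colon U\to V$ be linear, and let $[E:F]$ be odd. If some map in $\varphi_0+\Hom_S(N_S,M_S)$ preserves the forms, then so does some map in $\varphi_0+\Hom_R(N,M)$.
\end{cor}
\begin{proof}
Give $W=M\oplus N$ the form $(x,z)\mapsto q(x+\varphi_0(z))-q(z)$. The complements of $M$ are the graphs of the maps $\xi\in\Hom_R(N,M)$. Such a graph is totally isotropic if and only if $\varphi_0+\xi$ preserves the forms.
\end{proof}

\section{Norm principles for spinor norms}\label{sec:norm}

We keep the local settings. Let $V$ be non-degenerate of dimension at least $2$, let $M$ be a lattice on $V$, and let $N\subseteq V$ be any finitely generated submodule. Put
\[
Y=Y(M,N)=\{g\in\Gamma(V)\mid g(z)-z\in M\text{ for all }z\in N\},
\]
and write $T=\theta(Y)$ and $T_E=\theta(Y(M_S,N_S))$. If $N\subseteq M$, the even part of $T$ is the usual set $\theta(M/N)$ of relative integral spinor norms. Our aim is to prove the following two theorems.

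\begin{thm}\label{thm:group}
The set $T$ is a subgroup of $G(F)$.
\end{thm}

\begin{thm}\label{thm:norm}
For every finite extension $E/F$, we have $\Nm_{E/F}(T_E)\subseteq T$.
\end{thm}

\begin{re}
For $\theta(M/N)$ over $p$-adic fields, the first theorem is due to Hsia, Shao and Xu \cite{HSX}, and the second to Xu \cite{Xu} and He \cite{He}. For arbitrary residue fields of characteristic not $2$, see \cite[\S3]{HLX}.
\end{re}

The set $Y(M,N)$ is the increasing union of the sets $Y(M,N+\pi^jM)$, and the same holds over $E$. So we assume from now on that $N$ spans $V$. Let $\alpha$ be the norm attached to $M$, and put
\[
\beta(x)=\max_{z\in N}|B(x,z)|\qquad(x\in V_E).
\]

\begin{defn}
An element $s\in\Gamma(V)$ is \emph{elementary of level $\rho>0$} if it has one of the following types:
\begin{enumerate}[label=\rm(\Roman*)]
\item $s=u\in M$, with $\beta(u)\le|q(u)|=\rho$;
\item $s=t+uw$, with $u,w\in M$, $\ \beta(u),\beta(w)\le|t|=\rho$, and $|q(u)|$, $|q(w)|$, $|B(u,w)|<\rho$.
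\end{enumerate}
We put $D_s=Ru$ or $D_s=Ru+Rw$ accordingly.
\end{defn}

By \eqref{eq:refl} and \eqref{eq:rot},
\begin{equation}\label{eq:elem}
s^{\pm1}(z)-z\in D_s\quad\text{whenever}\quad|B(D_s,z)|\le\rho.
\end{equation}
In particular, $s\in Y$. For $g\in Y$, put $L_g=\{z-g(z)\mid z\in N\}\subseteq M$ and $\rho_g=\max\beta(L_g)$. We use the pairing $B(x-g(x),y)$ introduced by Wall \cite{Wa}. It satisfies $B(x-g(x),x)=q(x-g(x))$, so
\begin{equation}\label{eq:Wall}
|q(L_g)|\le\rho_g\quad\text{and}\quad|B(L_g,L_g)|\le\rho_g.
\end{equation}
If $\rho_g=0$, then $L_g\subseteq\rad q=0$, and $g$ acts trivially.

\begin{lem}\label{lem:reduce}
Let $g\in Y$ and $\rho_g>0$. There is an elementary $s$ of level $\rho_g$ such that $D_s\subseteq L_g$, $L_{s^{-1}g}\subseteq L_g$ and $\rank L_{s^{-1}g}<\rank L_g$.
\end{lem}
\begin{proof}
If $|q(u)|=\rho_g$ for some $u=x-g(x)$ with $x\in N$, take $s=u$. Otherwise $|q|$ and $|B|$ are less than $\rho_g$ on $L_g$. In that case choose $x\in N$ and $w\in L_g$ with $|B(w,x)|=\rho_g$, put $u=x-g(x)$, and take $s=-B(w,x)+uw$. In both cases $s$ is elementary of level $\rho_g$, and $s(x)=g(x)$ by Lemma \ref{lem:move}.

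The vectors fixed by $g$ are orthogonal to $L_g$. So they are fixed by $s$, and $x$ is not among them. Hence $s^{-1}g$ has a strictly larger fixed space than $g$. For $z\in N$, we have $|B(L_g,g(z))|\le\rho_g$ by \eqref{eq:Wall}. Then \eqref{eq:elem} gives $s^{-1}g(z)\equiv g(z)\equiv z\pmod{L_g}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Let $g,h\in Y$ and $L=L_g+L_h$. Since $G(F)$ has exponent $2$, it suffices to find $\omega\in Y$ with $\theta(\omega)=\theta(gh)$ and $L_\omega\subseteq L$. We use induction on $\rank L_g+\rank L_h$. By symmetry, assume that $\rho:=\rho_g\ge\rho_h$. If $\rho=0$, take $\omega=gh$.

Suppose that $\rho>0$ and $|B(L,L)|\le\rho$. Take $s$ as in Lemma \ref{lem:reduce}, and let $\omega'$ be the element given by induction for the pair $s^{-1}g$, $h$. For $z\in N$, we have $\omega'(z)\in z+L$, so $|B(D_s,\omega'(z))|\le\rho$. By \eqref{eq:elem}, we may take $\omega=s\omega'$.

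Otherwise, by \eqref{eq:Wall}, there are $x\in L_g$ and $y\in L_h$ with $|B(x,y)|>\rho\ge|q(x)|,|q(y)|$. Lemma \ref{lem:Hensel} gives isotropic $e,f\in L$ such that $b=B(e,f)$ satisfies $|\pi b|\ge\rho\ge\beta(e),\beta(f)$. Let $a\in R^\times\cup\pi R^\times$. The vector $e+af$ is elementary, and $\theta(e+af)=(ab,1)$. The product $(e+f)(e+af)$ has image $(a,0)$ under $\theta$, and it moves $z\in N$ by
\[
(a-1)b^{-1}B(z,f)\,e+(a^{-1}-1)b^{-1}B(z,e)\,f\in L.
\]
So every element of $G(F)$ is of the form $\theta(\omega)$ with $L_\omega\subseteq L$.
\end{proof}

Every non-zero vector of $\rad B$ has an elementary multiple. So Lemma \ref{lem:reduce} also shows the following.

\begin{cor}\label{cor:gen}
The group $T$ is generated by the $\theta(s)$ with $s$ elementary.
\end{cor}

Let $T^+=\{c\in F^\times\mid(c,0)\in T\}$. This subgroup of $F^\times$ is open. Indeed, choose $x,y$ with $B(x,y)=1$. For small $a$ we have $1+axy\in Y$, and $\delta(x,ay)=1+a+q(x)q(y)a^2$ takes all values near $1$ by Hensel's lemma. We also note, from \eqref{eq:refl}, that
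\begin{equation}\label{eq:adm}
\theta(x)\in T\quad\text{if}\quad x\in V\ \text{ and }\ \alpha(x)\beta(x)\le|q(x)|\neq0.
\end{equation}

We shall consider normed $F$-spaces $(P,\nu)$ equipped with a linear map $P\to V$, not necessarily injective. The symbols $q$, $B$, $\delta$, $\theta$, $\alpha$ and $\beta$ are applied to vectors of $P$ through this map.

\begin{lem}\label{lem:small}
Suppose that $\|q\|<1$ on $P$, and that $\alpha(x)\beta(y)\le1$ for all $x,y\in P$ with $\nu(x)\nu(y)\le1$. Let $E/F$ be finite. If $u,w\in P_E$ and $\nu(u)\nu(w)\le1$, then $\Nm_{E/F}\,\delta(u,w)\in T^+$.
\end{lem}
\begin{proof}
Fix $\kappa$ with $\|q\|<\kappa<1$. If $\nu(u)\nu(w)\le\kappa^j$ with $j\ge0$, then $|\delta(u,w)-1|\le\kappa^{j+1}$.

First let $E=F$. Apply the hypothesis to the pairs $(u,w)$, $(w,u)$, $(q(u)w,w)$ and $(q(w)u,u)$. Then \eqref{eq:rot} shows that $1+uw\in Y$, so $\delta(u,w)\in T^+$.

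Next let $u=x$ and $w=by$, where $x,y\in P$ are non-zero and $b\in E$. Put $r=\nu(x)\nu(y)$, so that $|b|r\le1$, and let
\[
A=F[\zeta]/(\zeta^2-B(x,y)\zeta+q(x)q(y)).
\]
Then $\delta(x,by)=\Nm_{A_E/E}(1+b\zeta)$. The norm $\|m+l\zeta\|=\max\{|m|,\kappa r|l|\}$ on $A$ is submultiplicative. We have $\Nm_{A_E/A}(1+b\zeta)=1+\sum_{i\ge1}\sigma_i\zeta^i$ with $\sigma_i\in F$ and $|\sigma_i|\le|b|^i$. So this element equals $m+l\zeta$ with $|m-1|\le\kappa$ and $|l|r\le1$. By the transitivity of norms and the first case,
\[
\Nm_{E/F}\,\delta(x,by)=\Nm_{A/F}(m+l\zeta)=m^2\,\delta(x,m^{-1}ly)\in T^+.
\]

For the general case, let $H=\Nm_{E/F}^{-1}(T^+)$, an open subgroup of $E^\times$. Let $H_j$ be generated by the $\delta(u,w)$ with $\nu(u)\nu(w)\le\kappa^j$. Then $H_j\subseteq H$ for large $j$, so it suffices to show that $H_j\subseteq HH_{j+1}$ for all $j\ge0$. Suppose that $\nu(u)\nu(w)$ and $\nu(u)\nu(w')$ are at most $\kappa^j$. Then $u^w=u+u'$ with $\nu(u')\le\kappa\nu(u)$, and $\nu(w'^{\,u})\le\nu(w')$. Using \eqref{eq:add} twice, we obtain
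\[
\delta(u,w+w')=\delta(u,w)\,\delta(u,w')\,\delta(w'^{\,u},u'),
\]
and the last factor lies in $H_{j+1}$. Now expand $u$ and $w$ in an orthogonal basis of $P$. By this identity and the symmetry of $\delta$, the element $\delta(u,w)$ is congruent modulo $H_{j+1}$ to a product of elements covered by the second case. These lie in $H$.
\end{proof}

Now fix an element $s\in\Gamma(V_E)$ that is elementary of level $\rho$ for $M_S$ and $N_S$. We attach to it a normed space over $F$. If $s=u$, let $P=E^\vee$, mapped to $V$ by $\lambda\mapsto\lambda(u)$. If $s=t+uw$, let $P=E^\vee\oplus E^\vee$ with the maximum norm, mapped to $V$ by $(\lambda,\mu)\mapsto\lambda(u)+\mu(w)$. In both cases
\begin{equation}\label{eq:hull}
\alpha(x)\beta(y)\le\rho\,\nu(x)\nu(y)\qquad(x,y\in P).
\end{equation}
Let $(b_i)$ be an orthogonal $F$-basis of $E$. The dual basis $(\lambda_i)$ is orthogonal, and $\|\lambda_i\|=|b_i|^{-1}$. So $\nu$ takes its values in $|E|$. The vector $\sum\lambda_i\otimes b_i$, taken in the first or second summand of $P_E$, maps to $u$ or $w$; we denote it by $u$ or $w$ as well. Then
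\begin{equation}\label{eq:taut}
\nu(u)=\nu(w)=1\quad\text{and}\quad(\lambda,\mu)=\lambda(u)+\mu(w)\ \text{ in }P,
\end{equation}
where $w$ and $\mu$ are to be omitted for type (I). Put $c=\|q\|$, computed on $P$.

\begin{lem}\label{lem:cases}
We have $\Nm_{E/F}\,\theta(s)\in T$ unless the following condition holds:
\begin{itemize}
\item[$(*)$] $c\ge\rho$, and if $x\in P$ satisfies $|q(x)|<c\nu(x)^2$, then $|B(x,y)|<c\nu(x)\nu(y)$ for all non-zero $y\in P$.
\end{itemize}
\end{lem}
\begin{proof}
If $c<\rho$, then $s$ has type (II) and $\theta(s)=(\delta(u,w/t),0)$. Apply Lemma \ref{lem:small} with the norm $\rho^{1/2}\nu$.

Suppose that $c\ge\rho$ and $(*)$ fails for $x,y$. The isotropic vectors $e,f$ of Lemma \ref{lem:Hensel} satisfy $\nu(e)\le\nu(x)$ and $\nu(f)\le\nu(y)$, so $|B(e,f)|=c\nu(e)\nu(f)$. Scale $f$ so that $B(e,f)=1$. Then $\rho\nu(e)\nu(f)\le1$. By \eqref{eq:hull}, both $\alpha(e)\beta(f)$ and $\alpha(f)\beta(e)$ are at most $1$, and
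\[
r_1:=\alpha(e)\beta(e)\le\rho\nu(e)^2\le r_2:=(\alpha(f)\beta(f))^{-1}.
\]
Here $r_1,r_2\in|F^\times|$. If $a\in F$ and $r_1\le|a|\le r_2$, then $\alpha(e+af)\beta(e+af)\le|a|$, and \eqref{eq:adm} gives $(a,1)\in T$.

If $r_1<r_2$, it follows that $T=G(F)$. Otherwise choose $a\in F$ with $|a|=r_1=\rho\nu(e)^2$. Then $(a,1)\in T$ and $R^\times\subseteq T^+$. For some $\varepsilon\in S^\times$, we have $\theta(s)=(\varepsilon,0)$ in type (II), and $\theta(s)=(a\varepsilon,1)$ in type (I), because $|q(u)|=|a|\nu(e)^{-2}$ and $\nu(e)\in|E^\times|$. In both cases the norm lies in $T$.
\end{proof}

Under $(*)$, it follows from \eqref{eq:adm} and \eqref{eq:hull} that
\begin{equation}\label{eq:max}
\theta(x)\in T\quad\text{if}\quad x\in P\ \text{ and }\ |q(x)|\ge c\,\nu(x)^2>0.
\end{equation}

\begin{prop}\label{prop:two}
If $[E:F]=2$, then $\Nm_{E/F}\,\theta(s)\in T$.
\end{prop}
\begin{proof}
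We may assume $(*)$. Write $\Nm=\Nm_{E/F}$ and $E=F(\xi)$, with $\xi^2=\tau\xi-\eta$. For $b\in E$, let $\ell_b(x)$ be the coefficient of $\xi$ in $bx$. Every element of $E^\vee$ is of the form $\ell_b$, and $\|\ell_b\|=|b|\|\ell_1\|$. Let $y=y_0+\xi y_1\in P_E$ be anisotropic. Then $q(y)=m+l\xi$, where $m=q(y_0)-\eta q(y_1)$ and $l=B(y_0,y_1)+\tau q(y_1)$. Direct calculation gives
\[
\ell_1\big(y/q(y)\big)=\frac{my_1-ly_0}{\Nm(q(y))}\quad\text{and}\quad q(my_1-ly_0)=q(y_1)\Nm(q(y)).
\]
Applying this to $by$ with $b\neq0$, and putting $b'=(bq(y))^{-1}$, we get
\[
q(\ell_b(y))=\Nm(b)^2\,\Nm(q(y))\,q(\ell_{b'}(y)).
\]
Suppose that $\nu(y)\le1$ and $|q(\ell_b(y))|=c\|\ell_b\|^2$. The last identity gives $|q(\ell_{b'}(y))|=c\|\ell_{b'}\|^2$. So \eqref{eq:max} applies to both $\ell_b(y)$ and $\ell_{b'}(y)$, and $\Nm(q(y))\in T^+$.

By $(*)$ and the definition of $c$, every orthogonal basis of $P$ has a member $x$ with $|q(x)|=c\nu(x)^2$. Use the basis formed by the $\lambda_i$ in each summand. After interchanging $u$ and $w$ if necessary, which does not change $\theta(s)$, we obtain $\lambda\ne0$ with $|q(\lambda(u))|=c\|\lambda\|^2$. The same equality holds for every $y\in P_E$ with $\nu(y-u)<1$ in place of $u$. Hence $\Nm(q(y))\in T^+$ for all such anisotropic $y$.

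Taking $y=u$ settles type (I). For type (II), let $y$ be anisotropic and close to $u$, so that $|q(y)|<|t|$. Then $y'=y+q(y)w/t$ also satisfies $\nu(y'-u)<1$, and $q(y')=q(y)\delta(y,w/t)\ne0$. So $\Nm\,\delta(y,w/t)\in T^+$. Now let $y$ tend to $u$; the group $T^+$ is open and therefore closed.
\end{proof}

\begin{prop}\label{prop:odd}
If $[E:F]$ is odd, then $\Nm_{E/F}\,\theta(s)\in T$.
\end{prop}
\begin{proof}
We may assume $(*)$. Since $c\in|E^\times|$ and $|E^\times|/|F^\times|$ has odd order, there is $r\in|E^\times|$, unique modulo $|F^\times|$, with $cr^2\in|F^\times|$. Fix $a\in F$ with $|a|=cr^2$, and put $q_0=a^{-1}q$. Take an orthogonal basis of $P$. Scale the members whose norm lies in $r|F^\times|$ to have norm $r$, and let $L$ be their $R$-span. Each remaining member $x$ satisfies $|q(x)|<c\nu(x)^2$, by the uniqueness of $r$.

The form $q_0$ is integral on $L$, and $\bar q_0$ has no smooth zero by $(*)$. Write $L=L_0\oplus L_1$ with $\overline L_1=\rad\bar q_0$, so that $\bar q_0$ is anisotropic on $\overline L_0$. Let $P_0=FL_0$, and let $P_1$ be spanned by $L_1$ and the remaining members of the basis. Then $P=P_0\oplus P_1$ is orthogonal for $\nu$. Applying $(*)$ to an orthogonal basis of $P_1$, we find $\kappa<1$ such that
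\begin{equation}\label{eq:kappa}
|q(y)|\le\kappa c\,\nu(y)^2,\quad|B(x,y)|\le\kappa c\,\nu(x)\nu(y)\qquad(x\in P,\ y\in P_1).
\end{equation}
These bounds persist over finite extensions, and they show that $P_0\ne0$. By Springer Theorem over $k$, we have $|q(x)|=c\nu(x)^2$ on $(P_0)_E$.

By \eqref{eq:taut}, the $P_0$-component of $u$ or of $w$ has norm $1$; otherwise the projection onto $P_0$ would strictly decrease the norm of every non-zero vector. So $|q(u)|$ or $|q(w)|$ equals $c\ge\rho$, and $s=u$ has type (I). Multiplying $u$ by a scalar of absolute value $r$, we may write
\begin{equation}\label{eq:u}
u=x+y_1,\qquad x\in(L_0)_S,\quad q_0(x)\in S^\times,\quad y_1\in(P_1)_E,\quad\nu(y_1)\le r.
\end{equation}

\smallskip
\noindent\emph{Claim. Let $K/F$ be finite, with valuation ring $\mathcal O$. Let $x\in(L_0)_{\mathcal O}$ with $q_0(x)\in\mathcal O^\times$, and let $y_i\in(P_i)_K$ with $\nu(y_0)<r$ and $\nu(y_1)\le r$. Then $\Nm_{K/F}\,\theta(x+y_0+y_1)\equiv\Nm_{K/F}\,\theta(x)\pmod T$.}

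We have $q(x+y_0+y_1)=q(x)\,\delta(x/q(x),y_0+y_1)$. For $\gamma>1$ close to $1$, define a norm on $P_0\oplus P_1$ by
\[
\nu'(z_0+z_1)=c^{1/2}\max\{\gamma\nu(z_0),\gamma^{-1}\nu(z_1)\}.
\]
For this norm, \eqref{eq:kappa} gives $\|q\|\le\max\{\gamma^{-2},\kappa\gamma^2\}<1$. If $z,z'\in P$ and $\nu'(z)\nu'(z')\le1$, then $\alpha(z)\beta(z')\le\gamma^2<|\pi|^{-1}$ by \eqref{eq:hull}. As $\alpha(z)\beta(z')\in|F|$, it is at most $1$. Finally, $\nu'(x/q(x))=\gamma c^{-1/2}r^{-1}$ and $\nu'(y_0+y_1)\le\gamma^{-1}c^{1/2}r$. So the claim follows from Lemma \ref{lem:small}.

\smallskip
It remains to show that $\Nm_{E/F}\,\theta(x)\in T$ for $x$ as in \eqref{eq:u}. By \eqref{eq:max}, we have $\theta(z)\in T$ for every primitive $z\in L_0$.

\smallskip
\noindent\textbf{Case I: the polar form of $\bar q_0$ on $\overline L_0$ is non-zero.}
Choose $z\in L_0$ with $\bar z$ outside its radical. By Hensel's lemma, $q_0(z+\pi L_0)=q_0(z)(1+\pi R)$, so $1+\pi R\subseteq T^+$. The reduction of $\Nm_{E/F}(q_0(x))$ is an odd power of $\Nm_{k_E/k}(\bar q_0(\bar x))$. By Knebusch's norm principle for $k_E/k$,
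\[
\Nm_{E/F}(q_0(x))\in q_0(z_1)\cdots q_0(z_m)(1+\pi R)R^{\times2},
\]
where $m$ is odd and the $z_i\in L_0$ are primitive. Hence $\Nm_{E/F}\,\theta(x)\in\theta(z_1)\cdots\theta(z_m)T=T$.

\smallskip
\noindent\textbf{Case II: that polar form is zero.}
Then $k$ has characteristic $2$, so $k_E/k$ is separable. On $\overline L_0$ we have $\bar q_0=\sum a_iX_i^2$, where the $a_i^{1/2}$ are linearly independent over $k$. They remain so over the separable closure $k_s$. Thus $\bar q_0$ is an injective additive map on $(\overline L_0)_{k_s}$.

We show that $\Nm_{K/F}\,\theta(x)\in T$ for every finite $K/F$ with separable residue extension and every primitive $x\in(L_0)_{\mathcal O}$. We adapt the classical proof of Knebusch's principle. Put $\xi=\bar q_0(\bar x)\neq0$ and use induction on $d=[k(\xi):k]$. By injectivity and Galois theory, $\bar x$ is defined over $k(\xi)$. By the claim, we may replace $x$ by any other lift of $\bar x$. By the transitivity of norms, we may therefore assume that $K$ is unramified with residue field $k(\xi)$. The case $d=1$ is clear.

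Let $d>1$. Choose $z(X)=z_0+z_1X+\cdots+z_mX^m\in L_0[X]$ with $\bar z(\xi)=\bar x$ and $1\le m\le d-1$, such that $z_m$ is primitive and each $z_i$ is zero or primitive. The polynomial
\[
h(X)=q_0(z(X))-X
\]
has degree $2m$ and unit leading coefficient $q_0(z_m)$. The derivative of $\bar h$ is $1$, so $\bar h$ is separable. Hence the irreducible factors of $h$ are distinct and define unramified extensions. Let $\tau_1,\ldots,\tau_l$ be roots of the irreducible factors other than $X$, one for each factor. Each $\tau_j=q_0(z(\tau_j))$ is a unit. The product of all non-zero roots of $h$ is $q_0(z_0)/q_0(z_m)$ if $z_0\ne0$, and $1/q_0(z_m)$ if $z_0=0$. Their number is $2m$ or $2m-1$, respectively. Therefore
\[
\prod_j\Nm_{F(\tau_j)/F}\,\theta(z(\tau_j))=\theta(z_0)\theta(z_m)\ \text{ or }\ \theta(z_m),
\]
which lies in $T$. Since $\bar h(\xi)=0$, we may take $\tau_1\in K$ with $\bar\tau_1=\xi$. Then $F(\tau_1)=K$, and $z(\tau_1)$ lifts $\bar x$. The other $\tau_j$ have degree at most $2m-d<d$, so their factors lie in $T$ by induction. Hence so does the first factor, and the claim completes the proof.
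\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By Corollary \ref{cor:gen} over $E$, Theorem \ref{thm:group} and Propositions \ref{prop:two} and \ref{prop:odd}, the theorem holds for extensions of degree two or of odd degree. So it holds for towers of such extensions. This covers the purely inseparable case, and we may assume that $E/F$ is separable.

Let $F'$ be the fixed field of a Sylow $2$-subgroup in a Galois closure of $E/F$. Then $[F':F]$ is odd, and $E\otimes_FF'=\prod E_i$, where each $E_i/F'$ is a tower of quadratic extensions. Let $\gamma\in T_E$. Its image in $G(E_i)$ lies in $T_{E_i}$. So the image of $\Nm_{E/F}\,\gamma$ in $G(F')$, which is $\prod\Nm_{E_i/F'}\,\gamma$, lies in $T_{F'}$. Taking the norm to $F$ gives $\Nm_{E/F}\,\gamma=(\Nm_{E/F}\,\gamma)^{[F':F]}\in T$.
\end{proof}

\section{Arithmetic Springer theorem}\label{sec:global}

We turn to the global settings; in particular, $[E:F]$ is odd. The use of the norm to pass from the local results to spinor genera follows Earnest and Hsia \cite{EH1} and Xu \cite{Xu}, as do \cite{He,HLX}.

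Let $M$ be a lattice on a non-degenerate space $V$ of dimension at least $2$. Let $N\subseteq V$ be a finitely generated submodule and $\varphi_0\colon FN\to V$ a linear map. Put
\[
X_\fp=\{g\in\Gamma(V_\fp)\mid g(z)-\varphi_0(z)\in M_\fp\text{ for all }z\in N\},
\]
and define $X_\fP\subseteq\Gamma(V\otimes_FE_\fP)$ in the same way.

\begin{thm}\label{thm:adelic}
Let $s\in\Gamma(V_E)$, and suppose that $\theta(s)\in\theta(X_\fP)$ for all $\fP$. Then there is $h\in\Gamma(V)$ such that $\theta(h)=\Nm_{E/F}\,\theta(s)$ and $\theta(h)\in\theta(X_\fp)$ for all $\fp$.
\end{thm}
\begin{proof}
By \eqref{eq:Knebusch}, we can choose $h$ with $\theta(h)=\Nm_{E/F}\,\theta(s)$. Write $N=(N\cap\rad B)\oplus N_1$. The Clifford group fixes $\rad B$ pointwise. So the condition on $N\cap\rad B$ in the definition of $X_\fp$ does not involve $g$, and it is satisfied because the $X_\fP$ are non-empty. We may therefore assume that $N=N_1$, so that the inclusion $FN\subseteq V$ is regular.

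Fix $\fp$. The algebra $E\otimes_FF_\fp$ is a product of local Artinian algebras, whose residue fields are the $E_\fP$ with $\fP\mid\fp$. Let $m_\fP$ be their lengths. Then
\[
[E:F]=\sum_{\fP\mid\fp}m_\fP[E_\fP:F_\fp]\quad\text{and}\quad\Nm_{E/F}=\prod_{\fP\mid\fp}\Nm_{E_\fP/F_\fp}^{\,m_\fP}.
\]
In particular, some $[E_\fP:F_\fp]$ is odd. By Corollary \ref{cor:local}, some map in $\varphi_0+\Hom(N_\fp,M_\fp)$ preserves the forms. By Lemma \ref{lem:Witt}(iii), with $\varepsilon$ small, we may take it to be a regular embedding. By Lemma \ref{lem:Witt}(i), it is the restriction of some $g\in\Gamma(V_\fp)$. So $g\in X_\fp$.

Now $X_\fp=Y(M_\fp,g(N_\fp))\,g$, and likewise for each $X_\fP$. With $T=\theta(Y(M_\fp,g(N_\fp)))$, we thus have $\theta(X_\fp)=T\theta(g)$ and $\theta(s)\theta(g)\in T_{E_\fP}$. Since $[E:F]$ is odd, Theorems \ref{thm:group} and \ref{thm:norm} give
\[
\theta(h)\theta(g)=\prod_{\fP\mid\fp}\Nm_{E_\fP/F_\fp}\big(\theta(s)\theta(g)\big)^{m_\fP}\in T.\qedhere
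\]
\end{proof}

The proper spinor genus $\spn^+(M)$ consists of the lattices $h(M')$, where $h\in\Gamma(V)$ is even and each $M'_\fp$ is the image of $M_\fp$ under an element of $\ker\theta\subseteq\Gamma(V_\fp)$. In characteristic not $2$, this is the usual definition.

\begin{thm}\label{thm:spn}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item If $N_S\in\spn^+(M_S)$, then $N\in\spn^+(M)$.
\item If a lattice in $\spn^+(M_S)$ contains $N_S$, then a lattice in $\spn^+(M)$ contains $N$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\varphi_0=0$. In both cases the hypothesis of Theorem \ref{thm:adelic} holds for some even $s$. So there are an even $h\in\Gamma(V)$ and $g_\fp\in X_\fp$ with $\theta(g_\fp)=\theta(h)$, and we may take $g_\fp=h$ for almost all $\fp$. The lattice $M'$ with completions $g_\fp^{-1}(M_\fp)$ lies in $\spn^+(M)$ and contains $N$. This proves (ii).

In (i), the lattices $N_\fP\subseteq M'_\fP$ are isometric for all $\fP$. Isometries of a non-degenerate space have determinant $\pm1$, so these lattices are equal. Hence $N=M'$.
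\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion (ii) is the case $\varphi_0=0$ of (iii). For (i), use (ii) to embed $N$ in $M$. Then $N_S\subseteq M_S$ are isometric, and the determinant argument above gives $N=M$. It remains to prove (iii).

An element of $E$ whose square lies in $F$ belongs to $F$. So $\varphi$ is itself defined over $F$ if $\dim V\le1$. Let $\dim V\ge2$. We claim that $\varphi=s\circ\iota$ for some $s\in\Gamma(V_E)$ and some embedding $\iota\colon U\to V$. If $\varphi$ is regular, this is Lemma \ref{lem:Witt}(ii), which allows any $U$. Otherwise $\rad B=Fv\neq0$, and $U$ is non-degenerate by hypothesis. Then the radical of the polar form of $U$ is a line $Fz$, and $\varphi(z)=bv$. As $b^2=q(z)/q(v)$, we have $b\in F$. Since $\Gamma(V_E)$ fixes $v$, it suffices to apply Lemma \ref{lem:Witt}(ii) to a complement of $Fz$. This proves the claim.

Identify $N$ with $\iota(N)$. Then $s\in X_\fP$ for all $\fP$. By Theorem \ref{thm:adelic}, there are $h\in\Gamma(V)$ and $\omega_\fp\in\ker\theta\subseteq\Gamma(V_\fp)$ with $\omega_\fp h\in X_\fp$ for all $\fp$. Let $\Sigma$ be a finite set of primes such that $h(N)$ and $\varphi_0(N)$ lie in $M_\fp$ for $\fp\notin\Sigma$. It suffices to find an isometry $\omega$ of $V$ that is close to the isometry $\omega_\fp$ for $\fp\in\Sigma$ and preserves $M_\fp$ for $\fp\notin\Sigma$. Indeed, $\psi=\omega\circ h$ then satisfies $(\psi-\varphi_0)(N)\subseteq M_\fp$ for all $\fp$.

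In case (a), write $V=H\perp V_0$ as in Lemma \ref{lem:Eichler}. Enlarge $\Sigma$ so that $e,f\in M_\fp$ and $q(M_\fp)\subseteq R_\fp$ for $\fp\notin\Sigma$. Up to a scalar, each $\omega_\fp$ with $\fp\in\Sigma$ is a product $\prod_{j=1}^m(1+ey_{j,\fp})(1+fy'_{j,\fp})$. By inserting trivial factors, we may take $m$ independent of $\fp$. By the Chinese remainder theorem, there are $y_j,y'_j\in V_0$ that are close to $y_{j,\fp},y'_{j,\fp}$ for $\fp\in\Sigma$ and lie in $M_\fp$ for $\fp\notin\Sigma$. By \eqref{eq:rot}, we may take $\omega=\prod_j(1+ey_j)(1+fy'_j)$.

In case (b), the strong approximation theorem \cite{Kn,Pr} states that $\Spin(V)(F)$ is dense in the restricted product of the groups $\Spin(V)(F_\fp)$ over the primes of $R$. Each $\omega_\fp$ is a scalar multiple of an element of $\Spin(V)(F_\fp)$, so $\omega$ exists.

In case (c), let $\Sigma$ be the set of all primes. Write the $\omega_\fp$ as products of the same even number of anisotropic vectors, and approximate these simultaneously by vectors of $V$.
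\end{proof}

For the first two examples, put $\vartheta=\sqrt[3]{2}$ and
\begin{gather*}
q_1=x_1^2-x_0x_2,\qquad q_2=x_1x_2-2x_0^2,\qquad q_3=x_0^2,\\
q_4=(x_1-x_0)^2+(x_2-x_0/2)^2+3x_0^2/4.
\end{gather*}
At $(1,\vartheta,\vartheta^2)$, these forms take the values $0,0,1,2$. The system
\begin{equation}\label{eq:system}
q_1=q_2=0,\qquad q_3=1
\end{equation}
implies $x_1^3=\pm2$, so it has no solution over $\mathbb{Q}$.

\begin{ex}\label{ex:curve}
Let $R=\mathbb{Q}(s)[t]$ and $S=R[\vartheta]$, and let
\[
q=(1+st^4)q_1+tq_2+t^2q_3+t^3q_4.
\]
At the place $t=\infty$, the form $q/(st^4)$ reduces to $q_1$. So $q$ is non-degenerate, and it is isotropic at this place. It represents $a=t^2+2t^3$ over $S$.

Suppose that $q(x)=a$ with $x\in R^3$. Let $m\ge0$ be minimal such that the coefficients of $s^mx$ have no pole at $s=0$, and let $y\in\mathbb{Q}[t]^3$ be the value of $s^mx$ at $s=0$. Then $y\neq0$, and $(q_1+tq_2+t^2q_3+t^3q_4)(y)$ equals $a$ if $m=0$ and $0$ if $m>0$. Since $q_4$ is positive definite, this polynomial has degree $3+2\deg y$. So $m=0$, and $y$ is a constant solution of \eqref{eq:system}, a contradiction. Hence the assumption in (b) that $F$ is global cannot be dropped.
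\end{ex}

\begin{ex}
Let $R=\mathbb{Q}[s,t]$ and $S=R[\vartheta]$. The form $stq_1+t^2q_2+s^2q_3+s^3x_3x_4$ is non-degenerate and isotropic over $\mathbb{Q}(s,t)$, and it represents $s^2$ over $S$. It does not represent $s^2$ over $R$, because the constant terms of a representation would solve \eqref{eq:system}. So Theorem \ref{thm:main} does not extend to regular domains of dimension two.
\end{ex}

\begin{ex}\label{ex:prim}
The form $x^2-9y^2+3z^2$ is isotropic over $\mathbb{Q}$. If it takes the value $9$ at $(x,y,z)\in\mathbb{Z}^3$, then $x=3x'$, $z=3z'$ and $x'^2-y^2+3z'^2=1$, so $3\mid y$. Thus $9$ has no primitive representation over $\mathbb{Z}$.

Let $S=\mathbb{Z}[\xi]$ with $\xi^3=\xi+1$. This is the ring of integers of a cubic field in which $2$ and $3$ are inert. The unit $\varepsilon=\xi^7$ satisfies $\varepsilon\equiv1\pmod2$ and $\varepsilon^2\not\equiv1\pmod3$. Hence $x'=(\varepsilon+\varepsilon^{-1})/2$ and $y=(\varepsilon-\varepsilon^{-1})/2$ lie in $S$, $x'^2-y^2=1$, and $y$ is prime to $3$. So $(3x',y,0)$ is a primitive representation of $9$ over $S$.
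\end{ex}

\end{document}
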